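# Lindbladian fast forwarding at a cost independent of the evolution time, with an application to Gibbs coherence amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

Shang, An and Shao showed that Lindbladians with block-diagonal Pauli jump operators can be simulated for time $t$ in depth $\mathcal O(\log t)$, with query, gate and ancilla counts linear in $t$. We remove the dependence on $t$ from all four resources. For $M$ jump operators with arbitrary known rates, a classical circuit of size $\mathrm{poly}(M,\log\varepsilon^{-1})$ draws a short product of jump operators whose application simulates the evolution to diamond-norm error $\varepsilon$. The result holds for all unitary jump operators of bounded order that generate a nilpotent group of bounded class, such as arbitrary circuits of $X$, $T$, controlled-$S$ and $CCZ$ gates. We also determine the exact query complexity for black-box jump operators that represent any given finite group. For nilpotency class $c\ge2$, its worst case over all times is $\Theta(M^c/\log M)$. Finally, we estimate Gibbs coherence amplitudes $\langle\psi_1|e^{-\beta(H+I)}|\psi_2\rangle$ with circuit size and depth independent of $\beta$, and show that their exponential amplification has a classical counterpart with only quadratically more repetitions.

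## I. Introduction

How the cost of simulating a quantum system grows with the evolution time $t$ is a basic question about quantum algorithms. Generic Hamiltonians require $\Omega(t)$ queries [2]. Some structured Hamiltonians can nevertheless be fast-forwarded, that is, simulated at a cost far below $t$ [3].

Markovian open systems are described by Lindbladians [4], and a linear lower bound holds for them even without a Hamiltonian part [5]. Algorithms with nearly linear time dependence [6] were followed by algorithms with additive dependence on time and precision, first for unitary jump operators and related families [1,7] and recently for all Lindbladians [8]. The worst-case query complexity is therefore settled, and further gains must use structure.

Several such gains are known. Commuting Hermitian jump operators admit quadratic fast forwarding [9,10]. Gao, Ji and Liu obtained costs $\Theta(t^{1/\alpha})$ for $1\le\alpha\le2$, and asked whether superquadratic or exponential speedups occur in broader settings [10]. Gao and Ji extended quadratic fast forwarding to products of noncommuting projectors [11]. The closest work to ours is that of Shang, An and Shao [1], who simulate block-diagonal Pauli jumps in depth $\mathcal O(\log t)$. Their circuit generates every jump and multiplies the jumps in parallel, so its size and width remain linear in $t$. Exponentially long times are thus out of reach of polynomial-size circuits of that kind.

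Ref. [1] also uses these Lindbladians to estimate matrix elements of $e^{-\beta(H+I)}$. The resulting circuits have depth logarithmic in $\beta$ and size linear in $\beta$.

In the first part of this work, we show that almost none of the jumps need to be generated. For a family that strictly contains the fast-forwardable family of Ref. [1], it suffices to apply

$$\mathrm{poly}(M,\log\varepsilon^{-1})$$

jump operators, chosen by a classical computation of similar size, for every time and all rates (Theorems 1 and 2). This gives an affirmative answer to the question of Ref. [10], measured in total circuit size. We then characterize the query complexity exactly for every finite group of jump operators (Theorem 3).

In the second part, we remove $\beta$ from the cost of estimating Gibbs coherence amplitudes and compare the result with a classical algorithm (Theorem 4).

## II. Main results

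### A. Lindbladian fast forwarding

We consider

$$\mathcal L[\rho]=\sum_{i=1}^M g_i\left(F_i\rho F_i^\dagger-\rho\right),\tag{1}$$

with unitary $F_i$ and classically given rates $g_i\ge0$. We take $M\ge2$ and write $a_i=g_it$ and $T=\sum_i a_i$. Group commutators are $[x,y]=x^{-1}y^{-1}xy$ and $[x_1,\dots,x_r]=[[x_1,\dots,x_{r-1}],x_r]$, with $[x]=x$.

**Definition 1.** Let $c\ge1$ and $q\ge2$. Group elements $s_1,\dots,s_M$ have *type* $(c,q)$ if $s_i^q=1$ for all $i$ and the group $G$ they generate is nilpotent of class at most $c$. The latter means that $[x_1,\dots,x_{c+1}]=1$ throughout $G$. Jump operators have type $(c,q)$ if their classes modulo global phase do.

Such a group is finite, with $\ln|G|=\mathcal O(M^c)$ (Appendix A). Let $\Lambda\ge1$ be any known upper bound on $\ln|G|$. Unless stated otherwise, $c$ and $q$ are constants. The evolution applies a random element of $G$ whose law, written in the group algebra, is

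$$\mu_a=\exp\Big(\sum_i a_i(s_i-1)\Big).\tag{2}$$

**Theorem 1.** *Let $0<\varepsilon\le1/2$. There is a randomized classical circuit that outputs a word in $s_1^{\pm1},\dots,s_M^{\pm1}$, with*

$$\begin{aligned}
\text{word length:}\quad&\mathcal O\big(M^c(\Lambda+\log(M/\varepsilon))^{c-1}\big),\\
\text{circuit size:}\quad&\mathrm{poly}(M,\Lambda,\log\varepsilon^{-1}),\\
\text{circuit depth:}\quad&\mathrm{polylog}(M,\Lambda,\log\varepsilon^{-1}).
\end{aligned}$$

*Its only inputs are the numbers $\min\{a_i,A\}$, each given to $\mathcal O(\log(M\Lambda/\varepsilon))$ bits, where $A=\mathrm{poly}(M\Lambda/\varepsilon)$. For every tuple of type $(c,q)$ with $\ln|G|\le\Lambda$, the value of the word is within total variation distance $\varepsilon/2$ of $\mu_a$.*

*Consequently, for jump operators of type $(c,q)$, applying the word implements a channel $\mathcal A$ with $\|e^{t\mathcal L}-\mathcal A\|_\diamond\le\varepsilon$ and uses no ancilla qubits.*

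When the jump operators have a compact description, the word can be multiplied out classically before anything is applied. The main example is the family of Ref. [1],

$$F_i=\sum_{j=0}^{R-1}|j\rangle\langle j|\otimes P_{j,i},\qquad P_{j,i}\in\{\pm1,\pm\mathrm i\}\times\{I,X,Y,Z\}^{\otimes n}.\tag{3}$$

**Theorem 2.** *For every $t$ and all rates, $e^{t\mathcal L}$ can be simulated to diamond-norm error $\varepsilon$ by one run of the circuit in Theorem 1 and the following additional resources.*

*(a) For the jump operators in Eq. (3):*

$$\begin{aligned}
\text{queries to the tableaux of the }F_i:\quad&M,\\
\text{classical tableau products:}\quad&\mathcal O\big(M^2(M+\min\{R,M^2\}+\log\varepsilon^{-1})\big),\\
\text{quantum gates:}\quad&\mathcal O(R(n+\log R)),\\
\text{ancilla qubits:}\quad&\mathcal O(\log 2R).
\end{aligned}$$

*(b) For jump operators given as $n$-qubit circuits of Pauli gates and diagonal gates from level $c$ of the Clifford hierarchy: classical time polynomial in the input circuit size, $n$, $M$ and $\log\varepsilon^{-1}$, followed by $\mathcal O(n^c)$ gates on at most $c$ qubits each, with no ancillas.*

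We next treat the jump operators as black boxes. Fix any finite group $G$ with generators $s_i$. Suppose that $F_i=\pi(s_i)$ for an unknown unitary representation $\pi$ on an arbitrary number $n$ of qubits. A query applies

$$O=\sum_{i=-M}^{M}|i\rangle\langle i|\otimes F_i,\qquad F_0=I,\quad F_{-i}=F_i^\dagger,$$

and operations independent of $\pi$ are free. Let $|x|$ be the length of a shortest word for $x\in G$ in the $s_i^{\pm1}$.

**Theorem 3.** *For $0\le\varepsilon\le1$, the least number of queries that suffices to simulate $e^{t\mathcal L}$ to diamond-norm error $\varepsilon$ for every $\pi$ is exactly*

$$r_\varepsilon=\min\big\{r\ge0:\ \Pr_{x\sim\mu_a}[\,|x|>r\,]\le\varepsilon/2\big\}.\tag{4}$$

*The same number of rounds is necessary even if each round contains $o(2^n)$ parallel queries.*

**Corollary 1.** *For black-box jump operators and $0<\varepsilon\le1$:*

1. *For fixed $c,q\ge2$, the worst-case query complexity over tuples of type $(c,q)$, rates and times is $\Theta(M^c/\log M)$.*
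2. *For $M=q=2$ and growing $c$, it is $\Omega(2^c)$.*
3. *For unrestricted unitary jump operators, it is exactly the least $r$ with $\Pr[\mathrm{Poisson}(T)>r]\le\varepsilon/2$.*

The proofs are in Appendix B.

**Discussion of results:** Table I compares Theorem 2(a) with Ref. [1], which to our knowledge has the best previous bounds for this family. Time enters our algorithm only through the inputs $\min\{g_it,A\}$.

| Resource | Ref. [1], Theorem 2 | Theorem 2(a) |
|---|---|---|
| Tableau queries | $\mathcal O(T')$ | $M$ |
| Total size, including classical work | at least linear in $T$ | $R(n+\log R)\,\mathrm{poly}(M,\log\varepsilon^{-1})$ |
| Ancilla qubits | $\mathcal O(T'(\log M+Rn))$ | $\mathcal O(\log2R)$ |
| Depth, including classical work | $\mathcal O(M\log T'+R)$ | $\mathrm{polylog}(M,n,\log\varepsilon^{-1})+\mathcal O(R)$ |

*Table I. Here $T'=T+\log\varepsilon^{-1}$. As in Ref. [1], a controlled Pauli string counts as one layer.*

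For $c=1$, which includes ordinary Pauli noise, the terms of Eq. (1) commute and can be sampled separately, as is well known [12]. For $c\ge2$ the order of the jumps matters and the group can be exponentially large. Stopping at the mixing time does not help either. With $g_i=2^{-i}$ and $t=2^{M/2}$, there are exponentially many jumps, yet almost half of the jump operators typically never act.

Corollary 1 shows that some restriction on the group is necessary, and that an exponential dependence on $c$ is unavoidable for black boxes. Its third part sharpens the $\Theta(t)$ bound of Ref. [10] to an exact count that also covers parallel algorithms, although our hard instances have larger dimension. Ref. [11] gives a related characterization, up to a factor of two, for block encodings of polynomials in reflections obeying no further relations.

Our upper bounds need the rates as classical numbers. We make no claim when they are available only through a state-preparation oracle. For short times, direct sampling of the jumps remains cheaper.

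### B. Estimating Gibbs coherence amplitude

Let $H=\sum_{i=1}^M\lambda_iQ_i$, where the $Q_i$ are signed Pauli strings on $n$ qubits, $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. Following Ref. [1], take $|\psi_1\rangle=U_1|+\rangle^{\otimes n}$ and $|\psi_2\rangle=U_2|0\rangle^{\otimes n}$. Here $U_1,U_2$ are known circuits of Hadamard, $S$, $T$ and CNOT gates, with total depth $D$ and $n_h$ Hadamard gates in all. The Gibbs coherence amplitude (GCA) is $\langle\psi_1|e^{-\beta(H+I)}|\psi_2\rangle$. Its modulus is at most

$$\nu=\min\{1,\,2^{-(n-n_h)/2}\},$$

so only errors $\epsilon<\nu$ are of interest.

**Theorem 4.** *For every $\beta\ge0$, the GCA can be estimated to additive error $\epsilon<\nu$, with failure probability at most $\delta\le1/3$, by each of the following:*

*(a) a quantum algorithm with $\mathcal O(\nu\epsilon^{-1}\log\delta^{-1})$ repetitions;*

*(b) if $n_h\le n$, a classical algorithm with $\mathcal O(\nu^2\epsilon^{-2}\log\delta^{-1})$ repetitions.*

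*In both cases, one repetition has size $\mathcal O(nD)+n\,\mathrm{poly}(M,\log\epsilon^{-1})$ and depth $\mathcal O(D)+\mathrm{polylog}(n,M,\log\epsilon^{-1})$.*

The proof is in Appendix C.

**Discussion of results:** Part (a) keeps the amplification factor of Ref. [1] and eliminates $\beta$ from both depth and size (Table II).

| Algorithm | Repetitions | Depth of each, in $\beta$ | Size of each, in $\beta$ |
|---|---|---|---|
| Singular value transformation [13] | $\epsilon^{-1}$ | $\sqrt\beta$ | $\sqrt\beta$ |
| Ref. [1], Theorem 3 | $2^{-(n-n_h)/2}\epsilon^{-1}$ | $\log\beta$ | $\beta$ |
| Theorem 4(a) | $\nu\epsilon^{-1}$ | $1$ | $1$ |
| Theorem 4(b), classical | $\nu^2\epsilon^{-2}$ | $1$ | $1$ |

*Table II. Cost of estimating the GCA at constant failure probability.*

This is consistent with the $\Omega(\sqrt\beta)$ bound for black-box Hamiltonians discussed in Ref. [1], because we use the Pauli relations. For instance, if $Q_i$ and $Q_j$ anticommute, then $H+I\ge(2-\sqrt2)\min\{\lambda_i,\lambda_j\}$. The GCA is therefore negligible unless all terms with large $\beta\lambda_i$ commute.

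**Application:** Ref. [1] reduces ground state overlap testing and a form of amplitude estimation to the GCA, and Theorem 4 can be substituted into both reductions. Part (b) also limits what these applications show. Whenever $n_h\le n$ and the repetition count of Ref. [1] is polynomial, the same GCA can be estimated in classical polynomial time, even at exponentially large $\beta$. The factor $2^{-(n-n_h)/2}$ therefore gives no exponential advantage over classical computation.

## III. Methods overview

### A. Lindbladian fast forwarding

Consider first $c=2$. Call a generator *fast* if its expected number of jumps is at least a threshold $L$, roughly $\ln|G|+\log\varepsilon^{-1}$, and *slow* otherwise. With high probability there are only $\mathcal O(ML)$ slow jumps, and we sample them explicitly.

The commutators of the fast generators generate a central subgroup $N$. Over the whole time interval, the walk becomes almost uniform along $N$, whatever the slow rates are. We may therefore multiply the final result by a uniform element of $N$. After that, the fast evolution between consecutive slow jumps only has to be correct modulo $N$, where the fast generators commute.

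For general $c$, the same step reduces one problem of class $c$ to $\mathcal O(ML)$ problems of class $c-1$. The recursion has depth $c$ however many scales the rates span.

Separating fast and slow events is familiar from stochastic chemical kinetics [14]. Those methods need the fast subsystem to equilibrate between slow events, which can fail here. Centrality lets us use the randomness accumulated over the whole interval instead. The mixing estimate we need follows the comparison method of Diaconis and Saloff-Coste [15], and the rapid mixing of commutators in nilpotent groups is studied in Refs. [16]. Our contribution is the recursion that turns this estimate into a sampler for arbitrary times and rates.

For Theorem 3, we hide the Cayley graph of $G$ under random labels and show that each round of queries explores one more step from the identity. This adapts the hybrid argument [17] and the permutation-chain approach to parallel Hamiltonian simulation [18].

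### B. Estimating Gibbs coherence amplitude

As in series-expansion Monte Carlo [19] and Ref. [1], $e^{-\beta(H+I)}$ is an average of products of the operators $-Q_i$. Theorem 1 samples such a product, including its phase, at a cost independent of $\beta$. The standard sum over paths [20] then expresses the GCA as $2^{-(n-n_h)/2}$ times the mean of an efficiently computable phase. We estimate this mean either by sampling or by amplitude estimation.

## IV. Summary and outlook

Lindbladians whose jump operators have type $(c,q)$ can be simulated for arbitrarily long times with polynomially many applications of those operators. This strengthens the depth-only fast forwarding of Ref. [1] to a time-independent bound on total cost, for a larger family. It also makes the cost of GCA estimation independent of temperature.

We leave three questions open.

- Theorem 3 determines the query complexity for every finite group, but our efficient sampler needs nilpotency. Is there one for solvable groups or for arbitrary Clifford jumps?
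- We have not optimized the classical cost. What is its optimal dependence on $M$ and $q$?
- Which Hamiltonian terms or time-dependent rates can be included while keeping the cost independent of $t$?

## Appendix A: Preliminaries

### 1. Nilpotent groups

The lower central series is defined by $\gamma_1(G)=G$ and $\gamma_{r+1}(G)=[\gamma_r(G),G]$. Class at most $c$ means $\gamma_{c+1}(G)=1$.

**Lemma 1** (standard, see [21]). *Let $G=\langle s_1,\dots,s_M\rangle$. The subgroup $\gamma_r(G)/\gamma_{r+1}(G)$ is central in $G/\gamma_{r+1}(G)$ and is generated by the commutators $[s_{i_1},\dots,s_{i_r}]$. Modulo $\gamma_{r+1}(G)$, the commutator $[x_1,\dots,x_r]$ is multiplicative in each argument.*

If $s_i^q=1$, multiplicativity shows that these generators have order dividing $q$ modulo $\gamma_{r+1}(G)$. Hence a tuple of type $(c,q)$ satisfies

$$\ln|G|\le(M+M^2+\dots+M^c)\ln q.$$

Written out as a word, $[s_{i_1},\dots,s_{i_r}]$ has length $3\cdot2^{r-1}-2$.

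### 2. Random walks

We identify a probability law on $G$ with an element of the group algebra, and write $\mathrm{TV}$ for half the $\ell_1$ distance. Give each generator an independent Poisson clock of rate $a_i$ on $[0,1]$. Expanding Eq. (2) shows that $\mu_a$ is the law of the product of the resulting jumps, with later jumps on the left. Coupling two families of clocks through their common rates $\min\{a_i,a_i'\}$ gives

$$\mathrm{TV}(\mu_a,\mu_{a'})\le\sum_i|a_i-a_i'|.\tag{A1}$$

Let $F_x$ be a unitary representing $x\in G$. Global phases cancel in $F_x\rho F_x^\dagger$, so conjugation is a representation of $G$ and

$$e^{t\mathcal L}[\rho]=\sum_{x\in G}\mu_a(x)F_x\rho F_x^\dagger.\tag{A2}$$

Each conjugation has diamond norm one. Sampling $\mu_a$ to total variation error $\varepsilon/2$ therefore gives diamond-norm error at most $\varepsilon$.

### 3. Amplitude estimation

**Lemma 2** ([22], applied to the Hadamard test). *For a unitary $V$ on $m$ qubits, $\langle0|V|0\rangle$ can be estimated to error $\alpha<1$, with failure probability $\delta\le1/3$, using $\mathcal O(\alpha^{-1}\log\delta^{-1})$ controlled applications of $V$ and $V^\dagger$. The overhead per application is $\mathcal O(m)$ gates and depth $\mathcal O(\log 2m)$.*

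## Appendix B: Lindbladian simulation

### 1. Proof of Theorem 1

**Step 1: fast generators randomize central subgroups.**

**Lemma 3.** *Let $\Gamma$ be a finite group and $\mu=\exp(\sum_i b_i(s_i-1))$, with $s_i\in\Gamma$ and $b_i\ge0$. Let $N$ be a central subgroup generated by elements of order dividing $q$. Suppose each of these elements is a word of length at most $\ell$ in those $s_i^{\pm1}$ with $b_i\ge L$. If $u_N$ is the uniform law on $N$, then*

$$\|\mu-u_N\mu\|_1\le\sqrt{|\Gamma|}\;e^{-8L/(q\ell)^2}.$$

*Proof.* Left multiplication by $\Gamma$ is unitary on $\ell_2(\Gamma)$. Decompose this space into the orthogonal joint eigenspaces $V_\chi$ of $N$, indexed by characters $\chi$. Since $N$ is central, each $V_\chi$ is invariant under $\Gamma$. Multiplication by $u_N$ is the orthogonal projector onto $V_1$.

Let $\chi\ne1$. Some generator $z$ of $N$ has $\chi(z)\ne1$, so $|\chi(z)-1|\ge2\sin(\pi/q)\ge4/q$. For a unit vector $v\in V_\chi$, telescoping along the word for $z$ gives

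$$4/q\le\|zv-v\|\le\ell\max_{i:\,b_i\ge L}\|s_iv-v\|.$$

With $\Delta=\sum_i b_i(s_i-1)$, it follows that

$$\mathrm{Re}\langle v,\Delta v\rangle=-\frac12\sum_i b_i\|s_iv-v\|^2\le-\frac{8L}{(q\ell)^2}.$$

Differentiating $\|e^{\theta\Delta}v\|^2$ in $\theta$ shows that $e^\Delta$ has norm at most $e^{-8L/(q\ell)^2}$ on $V_\chi$. Finally, $\mu-u_N\mu=e^\Delta(1-u_N)$, and the vector $1-u_N$ is orthogonal to $V_1$ with norm at most one. The Cauchy–Schwarz inequality converts this $\ell_2$ bound into the claim. ∎

**Step 2: the sampler.** For a parameter $\eta$, set

$$L=\lceil4^cq^2(\Lambda+\ln\eta^{-1})\rceil,\qquad K=3ML,\qquad J=\sum_{j=0}^{c-1}(K+1)^j.$$

Choose $\eta<1$ to be the largest power of $1/2$ with

$$10\,\eta J\le\varepsilon/2.\tag{B1}$$

Since $J$ is polynomial in $M$, $\Lambda$ and $\ln\eta^{-1}$, we have $\ln\eta^{-1}=\mathcal O(\log(M\Lambda/\varepsilon))$. Thus $K=\mathcal O(M(\Lambda+\log(M/\varepsilon)))$.

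For $S\subseteq\{1,\dots,M\}$ and $\tau\ge0$, write

$$G_S=\langle s_i:i\in S\rangle,\qquad\mu_{S,\tau}=\exp\Big(\tau\sum_{i\in S}a_i(s_i-1)\Big).$$

We first describe the procedure $\mathrm{Sample}(r,S,\tau)$ in exact arithmetic. For $r=0$ it returns the empty word. For $r\ge1$ it does the following.

1. Let $B=\{i\in S:a_i\tau\ge L\}$ be the set of fast indices.
2. Draw the jumps of the clocks in $S\setminus B$ on $[0,\tau]$, conditioned on their number $m$ being at most $K$. Let $j_1,\dots,j_m$ be their labels in time order. They cut the interval into gaps of lengths $\tau_0,\dots,\tau_m$.
3. Independently draw $y_k=\mathrm{Sample}(r-1,B,\tau_k)$ for $0\le k\le m$.
4. With independent uniform exponents $e_{i_1\dots i_r}\in\{0,\dots,q-1\}$, form, in any fixed order,
$$z=\prod_{(i_1,\dots,i_r)\in B^r}[s_{i_1},\dots,s_{i_r}]^{e_{i_1\dots i_r}}.$$
5. Return $z\,y_ms_{j_m}\cdots y_1s_{j_1}y_0$. If $r=1$, first sort the letters and reduce their exponents modulo $q$.

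The algorithm calls $\mathrm{Sample}(c,\{1,\dots,M\},1)$. It makes at most $J$ calls with $r\ge1$.

**Lemma 4.** *The output of $\mathrm{Sample}(r,S,\tau)$ lies in $G_S$. After projection to $\Gamma=G_S/\gamma_{r+1}(G_S)$, its law is within total variation distance $d_r$ of that of $\mu_{S,\tau}$, where*

$$d_0=0,\qquad d_r=2\eta+(K+1)d_{r-1}.\tag{B2}$$

*Proof.* The output uses only letters indexed by $S$. For the distance bound we use induction on $r$. When $r=0$, the group $\Gamma$ is trivial. Let $r\ge1$. The final simplification at $r=1$ does not change the value in $\Gamma$, so we ignore it.

Let $N$ be the image of $\gamma_r(G_B)$ in $\Gamma$. It is central, because $\gamma_r(G_B)\subseteq\gamma_r(G_S)$. Also $\gamma_{r+1}(G_B)\subseteq\gamma_{r+1}(G_S)$, so Lemma 1 shows that $N$ is generated by the commutators in line 4, each of order dividing $q$. The map from the exponents to $z$ is then a surjective homomorphism $\mathbb Z_q^{B^r}\to N$. Hence $z$ is uniform on $N$.

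Conditioned on its slow jumps, an exact sample of $\mu_{S,\tau}$ has the form

$$X=Y_ms_{j_m}\cdots Y_1s_{j_1}Y_0,$$

with independent $Y_k\sim\mu_{B,\tau_k}$. The number of slow jumps is Poisson with mean at most $ML$, so

$$\Pr[m>K]\le e^{-K}\,\mathbb E[e^m]\le e^{(e-1)ML-3ML}\le e^{-L}\le\eta.$$

We can therefore couple the algorithm to use the same slow jumps, except with probability $\eta$. By induction, we can also couple each $y_k$ to agree with $Y_k$ modulo $\gamma_r(G_B)$, except with probability $d_{r-1}$.

When all these couplings succeed, $x=y_ms_{j_m}\cdots s_{j_1}y_0$ and $X$ lie in the same coset of $N$ in $\Gamma$. Since $z$ is independent and uniform on $N$, the elements $zx$ and $zX$ then have the same conditional law. Their unconditional laws in $\Gamma$ are thus within $\eta+(K+1)d_{r-1}$.

It remains to compare $zX$ with $X$. Apply Lemma 3 with $b_i=a_i\tau$ for $i\in S$ and $\ell=3\cdot2^{c-1}$. We have $|\Gamma|\le e^\Lambda$ and $8L/(q\ell)^2\ge\Lambda+\ln\eta^{-1}$, so this distance is at most $\eta$. ∎

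Since $\gamma_{c+1}(G)=1$, the algorithm samples $\mu_a$ on $G$ itself, with error at most $d_c=2\eta J$.

**Step 3: large rates can be capped.** Set

$$\kappa=\eta/(K+1)^2,\qquad A=\lceil L\kappa^{-(c-1)}\rceil,\qquad a_i'=\min\{a_i,A\}.$$

Call a gap *short* if its length is less than $\kappa$ times that of the interval it was cut from. Given $m\le K$ uniform jump times, a particular gap is short with probability $1-(1-\kappa)^m\le K\kappa$. Each call therefore creates a short gap with probability at most $(K+1)K\kappa\le\eta$.

Run the algorithm for $a$ and for $a'$ with shared randomness. Until a short gap appears, every call with $r\ge1$ has $\tau\ge\kappa^{c-1}$. Every index with $a_i\ge A$ is then fast in both runs. A call uses the rate of a fast index only in the threshold test, so the two runs coincide except with probability $\eta J$. Applying Lemma 4 to both gives

$$\mathrm{TV}(\mu_a,\mu_{a'})\le5\eta J.\tag{B3}$$

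**Step 4: finite precision.** Let

$$b=\lceil\log_2((K+1)MA/\eta)\rceil=\mathcal O(\log(M\Lambda/\varepsilon)).$$

Round each $a_i'$ down to a multiple of $2^{-b}$. By Eq. (A1), this changes the target law by at most $\eta$. Run the sampler on these rates with two modifications.

First, round each jump time down to a multiple of $2^{-b}$. Every interval length is then such a multiple, and the threshold tests are exact. Each gap changes by at most $2^{-b}$. By Eq. (A1), this adds at most $(K+1)MA2^{-b}\le\eta$ to the error of a call.

Second, generate the random variables from fair bits. The number $m$ has weights $\bar m^k/k!$ on $0\le k\le K$, where $\bar m=\tau\sum_{i\in S\setminus B}a_i$ is now rational. Given $m$, the labels are independent with probabilities proportional to the slow rates. The rounded times are sorted independent uniform grid points, and the exponents are uniform. Inverting the distribution functions on uniform binary fractions of polynomial length draws all these variables with total error at most $\eta$ per call.

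The proof of Lemma 4 now applies with $4\eta$ in place of $2\eta$ in Eq. (B2). By Eqs. (B3) and (B1), the total error is at most

$$5\eta J+\eta+4\eta J\le10\eta J\le\varepsilon/2.$$

**Step 5: cost.** The maximal word length $w_r$ at level $r$ satisfies $w_1\le qM$ and

$$w_r\le(K+1)w_{r-1}+K+3\cdot2^{r-1}qM^r.$$

As $K\ge M$, this gives $w_c=\mathcal O(MK^{c-1})$, which is the stated length.

A call needs only sums, iterated products, comparisons and sorting of polynomially many integers of polynomial length. Each of these operations has circuits of polynomial size and polylogarithmic depth. There are $c$ levels and at most $J$ calls, and calls on one level run in parallel. Unused positions in the word are padded with the identity. This proves the size and depth bounds, and the diamond-norm bound follows from Eq. (A2). ∎

### 2. Proof of Theorem 2

**(a)** Every square $F_i^2$ and every commutator $[F_i,F_k]$ has the form $\sum_j\pm|j\rangle\langle j|\otimes I$. These operators commute with all the $F_i$, so the tuple has type $(2,4)$. They generate a central group of order at most $2^{\min\{R,M(M+1)/2\}}$, and the quotient is generated by $M$ commuting elements of order at most two. We may thus take

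$$\Lambda=M+\min\{R,M^2\}.$$

Read the $M$ tableaux once and draw a word by Theorem 1. Its length is the stated number of tableau products. Multiply it out along a binary tree. Each product has size $\mathcal O(Rn)$ and depth $\mathcal O(\log 2n)$.

The result is a single operator $\sum_j|j\rangle\langle j|\otimes P_j$. For each $j$, compute a flag indicating that the first register equals $j$, apply $P_j$ with its phase controlled on the flag, and uncompute the flag. This uses $\mathcal O(n+\log R)$ Clifford and Toffoli gates per block and $\mathcal O(\log2R)$ reusable ancillas.

**(b)** For $U\subseteq\{1,\dots,n\}$, write $x_U=\prod_{u\in U}x_u$. Let $\mathcal P$ be the integer span of the monomials $2^{|U|-1}x_U$ with $1\le|U|\le c$. Up to global phase, the diagonal gates of level $c$ are [23]

$$\Phi_f|x\rangle=e^{2\pi\mathrm if(x)/2^c}|x\rangle,\qquad f\in\mathcal P.$$

For $c=3$, the monomials give $T$, controlled-$S$ and $CCZ$.

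For $u\in U$, flipping $x_u$ changes the monomial $2^{|U|-1}x_U$ by

$$2^{|U|-1}x_{U\setminus\{u\}}-2^{|U|}x_U,$$

which lies in $2\mathcal P$ up to a constant. Hence, modulo global phase, the operators $X^v\Phi_f$ with $v\in\{0,1\}^n$ form a group $\mathcal G$. Its subgroups $\mathcal D_k=\{\Phi_f:f\in2^k\mathcal P\}$ are normal and satisfy

$$[\mathcal G,\mathcal G]\subseteq\mathcal D_1,\qquad[\mathcal D_k,\mathcal G]\subseteq\mathcal D_{k+1},\qquad\mathcal D_c=1.$$

Thus $\mathcal G$ has class at most $c$. Squares lie in $\mathcal D_0$, so every tuple in $\mathcal G$ has type $(c,2^{c+1})$.

An element is specified by $v$ and $\mathcal O(n^c)$ coefficients modulo $2^c$, and the displayed flip rule computes products in polynomial time. Multiply out the word from Theorem 1. The result is implemented by at most $n$ bit flips and one diagonal gate per monomial. ∎

### 3. Proof of Theorem 3

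**Upper bound.** Draw $x\sim\mu_a$. If $|x|\le r_\varepsilon$, apply a shortest word for $x$, and otherwise do nothing. By Eq. (A2), the error is at most $2\Pr[|x|>r_\varepsilon]\le\varepsilon$.

**Lower bound.** Consider an algorithm with $r<r_\varepsilon$ rounds of $h=o(2^n)$ parallel queries each. Sequential algorithms are the case $h=1$. By Eq. (4),

$$p:=\Pr_{x\sim\mu_a}[|x|>r]>\varepsilon/2.$$

Choose a uniformly random injection $\sigma:G\to\{0,1\}^n$ subject to $\sigma(1)=0^n$. Define

$$\pi(x)|\sigma(y)\rangle=|\sigma(xy)\rangle,$$

and let $\pi(x)$ fix all other basis states. This is a unitary representation of $G$. Put $G_{\le k}=\{x:|x|\le k\}$ and $\Sigma_k=\sigma(G\setminus G_{\le k})$. On input $|0^n\rangle$, the exact channel outputs a label in $\Sigma_r$ with probability $p$. We show that the algorithm rarely does.

For $k\ge1$, define a truncated oracle $O_k$ as follows. For each index $i$, the operator $F_i$ maps the labels in $\sigma(G_{\le k-1})$ injectively into $\sigma(G_{\le k})$. Extend this map by a fixed rule to a permutation of $\sigma(G_{\le k})$, and fix all other labels. The resulting $O_k$ is unitary and depends only on $\sigma|_{G_{\le k}}$. It agrees with $O$ on every label outside $\Sigma_{k-1}$.

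Purify the algorithm. Let $\psi_k$ be its state after $k$ rounds and the oracle-independent operations that follow them. Let $\phi_k$ be the corresponding state when round $j$ uses $O_j$ for every $j\le k$. Then $\phi_k$ depends only on $\sigma|_{G_{\le k}}$.

Conditioned on this restriction, any given label belongs to $\Sigma_k$ with probability at most

$$\frac{|G|-|G_{\le k}|}{2^n-|G_{\le k}|}\le\frac{|G|}{2^n}.$$

Let $\Pi_k$ project onto the states in which at least one query register holds a label in $\Sigma_k$. A union bound gives $\mathbb E_\sigma\|\Pi_k\phi_k\|^2\le h|G|/2^n$. Since $O^{\otimes h}$ and $O_k^{\otimes h}$ agree on the kernel of $\Pi_{k-1}$,

$$\|\psi_k-\phi_k\|\le\|\psi_{k-1}-\phi_{k-1}\|+2\|\Pi_{k-1}\phi_{k-1}\|.$$

Let $\Pi_{\rm out}$ project the output register onto $\Sigma_r$. The same conditioning gives $\mathbb E_\sigma\|\Pi_{\rm out}\phi_r\|^2\le|G|/2^n$. As $\psi_0=\phi_0$, Minkowski's inequality yields

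$$\mathbb E_\sigma\|\Pi_{\rm out}\psi_r\|^2\le(2r\sqrt h+1)^2\,\frac{|G|}{2^n}=o(1).$$

For large $n$, some $\sigma$ therefore makes the trace norm of the difference between the two outputs at least $2(p-o(1))>\varepsilon$. ∎

### 4. Proof of Corollary 1

**Part 1, upper bound.** Let $G$ be the quotient of $\langle s_1,\dots,s_M\mid s_i^q=1\rangle$ by the term $\gamma_{c+1}$ of its lower central series. It is finite by Appendix A, and every tuple of type $(c,q)$ is a homomorphic image of its generators. The algorithm in Theorem 3 is unaffected by global phases, so it suffices to show that $|x|=\mathcal O(M^c/\log M)$ throughout $G$.

Applying Lemma 1 successively for $r=1,\dots,c$, write $x=x_1\cdots x_c$, where

$$x_r=\prod_{i_1,\dots,i_r}[s_{i_1},\dots,s_{i_r}]^{e_{i_1\dots i_r}},\qquad0\le e_{i_1\dots i_r}<q.$$

The factors with $r<c$ have total length $\mathcal O(M^{c-1})$. We shorten $x_c$ by the block-pattern method of Refs. [24].

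Split the last index into blocks $E$ of size at most $k=\lceil\frac12\log_qM\rceil$. Fix $i_1,\dots,i_{c-2}$ and a block $E$. Partition the values $i$ of the next-to-last index into sets $I_v$ according to the pattern $v=(e_{i_1\dots i_{c-2}\,i\,j})_{j\in E}$. There are at most $q^k\le q\sqrt M$ patterns.

Commutators of weight $c$ are central and exactly multiplicative in each argument. The factors with $i\in I_v$ and $j\in E$ therefore combine into

$$\Big[s_{i_1},\dots,s_{i_{c-2}},\ \prod_{i\in I_v}s_i,\ \prod_{j\in E}s_j^{v_j}\Big],$$

a word of length $\mathcal O(|I_v|+k)$. Summing over $v$ gives $\mathcal O(M+k\sqrt M)=\mathcal O(M)$. There are $M^{c-2}\lceil M/k\rceil$ choices of prefix and block, so $|x|=\mathcal O(M^c/\log M)$.

**Part 1, lower bound.** For any finite group and positive rates, $\mu_a$ tends to the uniform law as $t\to\infty$. The ball of radius $r_\varepsilon$ has $\mu_a$-mass at least $1/2$. Hence, for large $t$,

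$$|G_{\le r_\varepsilon}|\ge|G|/4.\tag{B4}$$

Let $p$ be a prime dividing $q$, and let $m=\lfloor M/c\rfloor$. Over the polynomial ring $\mathbb F_p[y_{r,j}]$, take the $(c+1)\times(c+1)$ matrices

$$s_{r,j}=I+y_{r,j}E_{r,r+1},\qquad1\le r\le c,\quad1\le j\le m,$$

where $E_{r,r+1}$ is a matrix unit. Set any remaining generators to the identity. These matrices are unitriangular and satisfy $s_{r,j}^p=I$, so they have type $(c,q)$. Moreover,

$$[s_{1,j_1},\dots,s_{c,j_c}]=I+y_{1,j_1}\cdots y_{c,j_c}E_{1,c+1}.$$

The $m^c$ monomials are linearly independent, so $|G|\ge p^{m^c}$. A ball of radius $r$ has at most $(2M+1)^r$ elements. Equation (B4) gives $r_\varepsilon=\Omega(M^c/\log M)$.

**Part 2.** The dihedral group of order $2^{c+1}$ has class $c$ and is generated by two involutions, for which its Cayley graph is a cycle. Equation (B4) gives $2r_\varepsilon+1\ge2^{c-1}$.

**Part 3.** For the upper bound, sample the jumps and apply them if there are at most $r$. For the lower bound, let every $s_i$ be the same generator of a cyclic group of order $k$. Then

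$$\Pr[|x|>r]\ge\Pr[r<\mathrm{Poisson}(T)<k-r].$$

If $\Pr[\mathrm{Poisson}(T)>r]>\varepsilon/2$, the right side exceeds $\varepsilon/2$ for large $k$, and Theorem 3 applies. ∎

## Appendix C: Estimating Gibbs coherence amplitude

### Proof of Theorem 4

**Sampling the Gibbs operator.** Set $s_i=-Q_i$ and $a_i=\beta\lambda_i$. Here $G$ is the matrix group generated by the $s_i$, with phases retained. We have $s_i^2=I$, and all commutators equal $\pm I$. The tuple thus has type $(2,2)$, with $|G|\le2^{M+1}$. Since $\sum_i\lambda_i=1$,

$$e^{-\beta(H+I)}=\exp\Big(\sum_i a_i(s_i-I)\Big)=\sum_{W\in G}\mu_a(W)\,W.$$

Run the circuit of Theorem 1 with $\varepsilon=\epsilon/2$ on a uniform bit string $\xi$, and multiply the word out along a binary tree. This computes a Pauli operator $W_\xi$, including its phase, with

$$\big\|\mathbb E_\xi W_\xi-e^{-\beta(H+I)}\big\|\le\epsilon/2.$$

The computation has size $n\,\mathrm{poly}(M,\log\epsilon^{-1})$ and depth $\mathrm{polylog}(n,M,\log\epsilon^{-1})$. It remains to estimate

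$$\Theta=\mathbb E_\xi\,\langle+|^{\otimes n}U_1^\dagger W_\xi U_2|0\rangle^{\otimes n}$$

to error $\epsilon/2$.

**The case $n_h\le n$.** A Hadamard gate maps $|x\rangle$ to $\sqrt2\,\mathbb E_y[(-1)^{xy}|y\rangle]$, where $y$ is a uniform bit. Every other gate in $U_1^\dagger W_\xi U_2$ maps a basis state to a basis state times an eighth root of unity. Fixing one bit per Hadamard gate, $y\in\{0,1\}^{n_h}$, therefore determines a final basis state and a phase $\omega(\xi,y)$. Every basis state has overlap $2^{-n/2}$ with $|+\rangle^{\otimes n}$, so

$$\Theta=2^{-(n-n_h)/2}\,\mathbb E_{\xi,y}\,\omega(\xi,y)=\nu\,\mathbb E_{\xi,y}\,\omega(\xi,y).\tag{C1}$$

The same formula with the exact law $\mu_a$ shows that the GCA has modulus at most $\nu$.

To compute $\omega$, propagate the basis state through the layers and record the phase contributed by each gate. Then add the exponents modulo $8$ along a binary tree. This adds size $\mathcal O(n(D+1))$ and depth $\mathcal O(D+\log 2n)$.

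By Eq. (C1), it suffices to estimate $\mathbb E\,\omega$ to error $\epsilon/(2\nu)$. Hoeffding's inequality, applied to the real and imaginary parts, shows that $\mathcal O(\nu^2\epsilon^{-2}\log\delta^{-1})$ samples suffice. This proves (b).

For (a), compute the exponent of $\omega$ reversibly, apply the phase, and uncompute. The layers of $U_1$ and $U_2$ have bounded fan-out, and fan-out elsewhere costs a logarithmic factor in depth, so the stated bounds are preserved. Conjugating by Hadamard gates on the registers $\xi$ and $y$ gives a unitary $V$ with

$$\langle0|V|0\rangle=\mathbb E_{\xi,y}\,\omega(\xi,y).$$

Lemma 2 with $\alpha=\epsilon/(2\nu)$ gives the claimed number of repetitions.

**The case $n_h>n$.** Here $\nu=1$, which bounds the GCA because $H+I\ge0$. Computing $W_\xi$ reversibly, applying it and uncomputing implements $\sum_\xi|\xi\rangle\langle\xi|\otimes W_\xi$. Conjugate this by Hadamard gates on $\xi$. On the system, precede it by $U_2$ and follow it by $U_1^\dagger$ and $n$ Hadamard gates. The resulting unitary has $\langle0|V|0\rangle=\Theta$ and obeys the same size and depth bounds, also when controlled. Lemma 2 with $\alpha=\epsilon/2$ completes the proof. ∎
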